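\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Rational points, derived equivalence, \\ and biquadratic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathbb F}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \R {\mathbb R}
\newcommand \Z {\mathbb Z}
\newcommand \cS {\mathcal S}
\newcommand \cT {\mathcal T}

\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Gal {Gal}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \dv {div}
\DeclareMathOperator \ev {ev}

\newtheorem {thm} {Theorem}
\newtheorem {lem} [thm] {Lemma}
\newtheorem {prop} [thm] {Proposition}
\theoremstyle{definition}
\newtheorem* {question*} {Question}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Addington, Antieau, Frei, and Honigs showed that a variety with a rational point can be derived equivalent to one without, first among torsors over Abelian varieties and then among hyperk\"ahler 4-folds. We reprove both theorems, obtaining the absence of points in each case from one short calculation with Hilbert symbols. The hyperk\"ahler example previously required extensive computer algebra; the one given here is checked by hand.
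\end{abstract}

\section{Introduction}

This paper concerns a question of Esnault:

\begin{question*}
Let $X$ and $Y$ be smooth projective varieties over a field $k$, with a $k$-linear equivalence $D^b(X) \cong D^b(Y)$. If $X$ has a $k$-point, must $Y$ have one?
\end{question*}

Antieau, Krashen, and Ward \cite{akw} gave a positive answer for curves of genus 1. Hassett and Tschinkel \cite{ht} gave one for real K3 surfaces, and proved that derived equivalent K3 surfaces have the same index.

Addington, Antieau, Frei, and Honigs \cite[Thms.~1 and 3]{aafh} showed that the answer is negative in general, by proving the two theorems below. Our aim is to give simpler proofs of them.

\begin{thm} \label{ab_thm}
Let $k$ be $\Q$, or $\F_q(t)$ with $q$ odd, and let $g \ge 2$. There exist an Abelian $g$-fold $X$ over $k$ and an $X$-torsor $Y$ with $Y(k) = \varnothing$, together with a $k$-linear exact equivalence $D^b(X) \cong D^b(Y)$.
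\end{thm}

\noindent In \cite{aafh} the pointless torsors are quoted from Coray and Manoil \cite{cm} and Poonen and Stoll \cite{ps}. We use instead the curve
\[ y^2 = c(x^2-a)(x^2-b)(x^2-ab), \]
for which a few lines suffice, over $\Q$ and $\F_q(t)$ at once. The same few lines are the basis of our proof of the harder theorem:

\begin{thm} \label{hk_thm}
There exist an explicit K3 surface $S$ over $\Q$ and smooth, projective, 4-dimensional moduli spaces $X$ and $Y$ of sheaves on $S$ such that
\begin{enumerate}
\item $X(\Q)$ is infinite, while $Y$ has no zero-cycle of degree 1;
\item there is a $\Q$-linear exact equivalence $D^b(X) \cong D^b(Y)$;
\item $X_\C$ and $Y_\C$ are not birational.
\end{enumerate}
\end{thm}

The proof in \cite{aafh}, which is the only earlier one we know, takes $S$ to be a double plane and evaluates a Brauer class on $Y$ at every place. This requires finding all primes modulo which the branch sextic has a tritangent line. They are found by a Gr\"obner basis computation over $\Z$, and one of them has over 200 digits. Non-birationality rests on a second machine computation, of a Weil polynomial over $\F_{31}$.

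We keep the same kind of moduli spaces but change the surface. Ours satisfies two norm identities, which rule out zero-cycles of degree 1 on $Y$ however $S$ reduces at any prime. So there are no tritangent lines to find, and no need to study Brauer classes on the singular fibers of $Y$. For non-birationality it is enough that every curve on $S$ have even degree, and we read this off from the reduction modulo 7. The calculations that remain are one polynomial expansion and the smoothness of one plane cubic over $\F_7$.

The derived equivalences come from the theorems of Mukai \cite{mukai_fm} and Arinkin \cite{arinkin}, just as in \cite{aafh} and \cite{adm}. We include those deductions for completeness, and use no result of \cite{aafh}.

We prove Theorem~\ref{ab_thm} in \S\ref{ab_sec}, a lemma on extending line bundles in \S\ref{node_sec}, and Theorem~\ref{hk_thm} in \S\ref{hk_sec}.

\paragraph{Conventions}
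We write $(\ ,\ )_v \in \{\pm1\}$ for the Hilbert symbol at a place $v$. For a biquadratic extension $K = k(\sqrt a, \sqrt b)$, we let
\[ N_a \colon K \to k(\sqrt a), \qquad N_b \colon K \to k(\sqrt b) \]
be the norms, and we keep this notation when $k$ is replaced by an extension linearly disjoint from $K$, such as a function field. A Fourier--Mukai functor between smooth projective $k$-varieties is an equivalence if it becomes one over $\bar k$ \cite[Lem.~2.12]{orlov}; we use this without further comment.

\section{Abelian counterexamples} \label{ab_sec}

\subsection{Norms from a biquadratic field}

Let $k$ be a global field of characteristic not 2. Call a triple $a,b,c \in k^*$ \emph{admissible} if $K = k(\sqrt a, \sqrt b)$ has degree 4, if in every completion $k_v$ one of $a$, $b$, $ab$ is a square, and if
\[ \prod_{v \,:\, a \in k_v^{*2}} (b,c)_v = -1. \]
The next lemma is a version of the classical calculation behind the failure of the Hasse norm principle for biquadratic fields; see Colliot-Th\'el\`ene \cite[\S5]{ct} and the references there.

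\begin{lem} \label{reciprocity}
Let $(a,b,c)$ be admissible, and let $k'/k$ be a separable extension of odd degree. Then the equations
\begin{equation} \label{norms}
N_a(\varphi_1) = c\,\theta, \qquad N_b(\varphi_2) = \theta
\end{equation}
have no solution with $\theta \in k'^*$ and $\varphi_1, \varphi_2 \in (Kk')^*$.
\end{lem}
\begin{proof}
Both $N_a$ and $N_b$ are norms for an extension obtained by adjoining $\sqrt{ab}$. Given a solution, let $v'$ be a place of $k'$ over a place $v$ of $k$. If $a$ is a square in $k_v$, the first equation gives $(ab, c\theta)_{v'} = 1$, so
\[ (ab,\theta)_{v'} = (b,c)_{v'} = (b,c)_v^{[k'_{v'}:k_v]}. \]
Otherwise $ab$ or $b$ is a square in $k_v$, and $(ab,\theta)_{v'} = 1$, either trivially or by the second equation. Hence $\prod_{v'} (ab,\theta)_{v'} = (-1)^{[k':k]} = -1$, contrary to Hilbert reciprocity.
\end{proof}

Over $\Q$, the triple
\begin{equation} \label{triple}
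(a,b,c) = (-3,\,13,\,2)
\end{equation}
is admissible. Indeed, $13$ is a square in $\R$ and $\Q_3$, $-39$ is a square in $\Q_2$, and $-3$ is a square in $\Q_{13}$; at any other prime $a$ and $b$ are units, so one of $a,b,ab$ is a square. The symbol $(13,2)_v$ is $-1$ exactly for $v = 2$ and $13$, and $-3$ is not a square in $\Q_2$.

Over $\F_q(t)$, let $\gamma$ generate $\F_{q^2}^*$ and take
\[ a = (t-\gamma)(t-\gamma^q), \qquad b = \gamma^{q+1}, \qquad c = t. \]
Then $b = a(0)$ is a non-square in $\F_q$. It is a square at the place $a = 0$, while $a$ is a square at $\infty$, and at all other places both are units. The symbol $(b,t)_v$ is $-1$ exactly at $0$ and $\infty$, and $a$ is not a square at $0$. So this triple is admissible too.

\subsection{Proof of Theorem~\ref*{ab_thm}}

Take an admissible triple, and let $C$ be the smooth projective curve of genus 2 given by
\[ y^2 = c(x^2-a)(x^2-b)(x^2-ab). \]
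In its function field, \eqref{norms} has the solution
\[ \theta = x^2-a, \qquad \varphi_1 = \frac{y}{(x-\sqrt b)(x-\sqrt{ab})}, \qquad \varphi_2 = x-\sqrt a. \]

Suppose that $\Pic^1_C$ has a $k$-point. The obstruction to representing it by a line bundle on $C$ lies in $\Br(k)$. It vanishes over each $k_v$, where $C$ has a rational Weierstrass point, so it vanishes over $k$; compare \cite[Cor.~2.5]{cm}. Thus $C$ has a divisor $\sum n_P P$ of degree 1, which we may move into the affine open set $U$ where $x \ne \infty$ and $y \ne 0$. The evaluation map
\[ \O(U_K)^* \to K^*, \qquad \varphi \mapsto \prod_P N_{K \otimes k(P)/K}\bigl(\varphi(P)\bigr)^{n_P} \]
is a $\Gal(K/k)$-equivariant homomorphism that fixes constants. It carries our solution to one forbidden by Lemma~\ref{reciprocity}. So $\Pic^1_C(k) = \varnothing$.

Now let $E$ be any elliptic curve over $k$, and set
\[ X = \Pic^0_C \times E^{g-2}, \qquad Y = \Pic^1_C \times E^{g-2}. \]
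Let $\mu\colon X \times Y \to Y$ be the action, and let $\Theta \subset Y$ be the sum of the pullbacks of the divisors $C \subset \Pic^1_C$ and $0 \in E$ from the factors. Over $\bar k$ we may identify $Y$ with $X$, and $\Theta$ is then a principal polarization. So $\mu^*\O(\Theta)$ becomes the Poincar\'e bundle, up to line bundles from the two factors. The Poincar\'e bundle induces an equivalence \cite[Thm.~2.2]{mukai_fm}, hence so does $\mu^*\O(\Theta)$. \qed

\section{Line bundles on K3 surfaces with nodal reduction} \label{node_sec}

In \S\ref{hk_sec} we will compute degrees of line bundles on a singular reduction of a K3 surface. The following lemma allows this. It is essentially due to Costa, Elsenhans, and Jahnel \cite[\S2.5]{cej}, who work with vanishing cycles. The proof below uses Raynaud's argument that specialization of Picard groups has torsion-free cokernel \cite{raynaud}; see also \cite{ej}.

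\begin{lem} \label{extend}
Let $p \ge 5$ be prime, and let $R = W(\overline\F_p)$, with fraction field $L$. Let $\cS$ be a projective $R$-scheme, smooth except at one point $o$ of the special fiber $S_0$, where it is given \'etale locally by $xy = z^2 - p$. Suppose that the generic fiber $S$ and the minimal resolution $T_0$ of $S_0$ are K3 surfaces. Then $\Pic(\cS) \to \Pic(S_{\bar L})$ is surjective.
\end{lem}
\begin{proof}
Since $\cS$ is regular, line bundles on $S$ extend to $\cS$. Since $S(L) \ne \varnothing$ by Hensel's lemma, Galois-invariant classes in $\Pic(S_{\bar L})$ come from $S$. So we must show that $\Gal(\bar L/L)$ acts trivially on $\Pic(S_{\bar L})$.

Let $\varpi = \sqrt p$, $R' = R[\varpi]$, and $L' = L(\varpi)$. Over $R'$ the local equation is $xy = (z-\varpi)(z+\varpi)$. Blowing up the ideal $(x,z-\varpi)$ in an \'etale neighborhood of $o$ gives a smooth proper algebraic space $\cT$ over $R'$ with special fiber $T_0$; compare \cite{artin}. If $E \subset T_0$ is the exceptional curve, then $\cT \setminus E = \cS_{R'} \setminus o$.

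After any finite extension of $R'$, line bundles on the generic fiber of $\cT$ extend uniquely to the total space. They are determined by their restrictions to $T_0$, because $H^1(\O_{T_0}) = 0$. We get an injection
\[ \operatorname{sp}\colon \Pic(S_{\bar L}) \hookrightarrow \Pic(T_0) \]
that preserves intersection numbers. The residue field is algebraically closed, so $\operatorname{sp}$ is invariant under $\Gal(\bar L/L')$. Hence this group acts trivially, and $\Pic(S_{\bar L}) = \Pic(\cT)$.

Because $\frac12 > \frac1{p-1}$, there is an exact sequence
\[ 0 \to \varpi\O \xrightarrow{\ \exp\ } \O^* \to \O_{T_0}^* \to 1 \]
on the formal completion of $\cT$ along $T_0$. By Grothendieck's comparison and existence theorems \cite[Ch.~V]{knutson}, it embeds the cokernel of $\operatorname{sp}$ in $H^2(\O_\cT) \cong R'$. So this cokernel is torsion-free.

Finally, let $\tau$ generate $\Gal(L'/L)$, and let $D \in \Pic(S_{L'})$. The action of $\tau$ on $\cS_{R'} \setminus o$ is trivial on the special fiber. So $\operatorname{sp}(\tau D - D)$ is trivial on $T_0 \setminus E$, and equals $nE$ for some $n \in \Z$. If $n \ne 0$, then $E$ itself is in the image of $\operatorname{sp}$. This gives a class of square $-2$ on $S_{\bar L}$ that is orthogonal to an ample class coming from $\cS$. That is impossible, as such a class or its negative is effective by Riemann--Roch. Therefore $n = 0$ and $\tau D = D$.
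\end{proof}

\section{A hyperk\"ahler counterexample} \label{hk_sec}

In \S\ref{steps} we deduce Theorem~\ref{hk_thm} from two conditions on a K3 surface of degree 2. In \S\ref{example} we write down a surface that meets them, and in \S\ref{discussion} we comment on its shape. From now on $(a,b,c)$ is the triple \eqref{triple}, so $K = \Q(\sqrt{-3},\sqrt{13})$.

\subsection{Steps of the proof} \label{steps}

Let $S \to \P^2_\Q$ be a double cover branched over a smooth sextic, and let $h$ be the pullback of the class of a line, so $h^2 = 2$. Assume that
\begin{enumerate}
\item[(A)] $D.h$ is even for every $D \in \Pic(S_\C)$, and
\item[(B)] the equations \eqref{norms} have a solution with $\theta \in \Q(S)^*$ and $\varphi_1, \varphi_2 \in K(S)^*$.
\end{enumerate}
As in \cite{aafh}, let
\[ X = M_h(0,h,-1), \qquad Y = M_h(0,h,0) \]
be the projective moduli spaces of semi-stable sheaves with rank 0, $c_1 = h$, and $\chi = -1$ or $0$.

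By (A), every curve in $|h|$ is geometrically integral. So our sheaves are exactly the rank-1 torsion-free sheaves of degree 0 or 1 on these genus-2 curves, and they are stable for every polarization. Thus $X$ and $Y$ are smooth 4-folds \cite[Thm.~0.1]{mukai_symp}, fibered over $|h| \cong \P^2$ in compactified Picard schemes. Over $\C$ they are irreducible hyperk\"ahler manifolds, and $H^2$ is Hodge isometric to the orthogonal complement of the Mukai vector in the Mukai lattice \cite[Thm.~8.1]{yoshioka}. (To apply this to $Y$, first tensor with $\O(h)$ to make $\chi$ non-zero.)

The section $C \mapsto \O_C$ of $X \to |h|$ shows that $X(\Q)$ is infinite.

\begin{prop}
The space $Y$ has no zero-cycle of degree 1.
\end{prop}
\begin{proof}
Choose a finite, Galois-stable set of integral curves $D_i \subset S_{\overline\Q}$ containing the zeros and poles of $\theta$, $\varphi_1$, and $\varphi_2$. Let $U$ be the complement of their union. By (A) we can write $D_i.h = 2d_i$.

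A zero-cycle on a smooth variety can be moved into any dense open set without changing its degree \cite[Prop.~6.8]{gll}. So if the proposition fails, there is a number field $k$ of odd degree, a smooth curve $C \in |h|$ over $k$ different from the $D_i$, and a $k$-point of $\Pic^1_C$, represented by a line bundle $M$ on $C_{\overline\Q}$ with $H^0(M) = 0$. By Riemann--Roch, $|M \otimes \omega_C|$ is a base-point-free pencil of degree 3. It is Galois-invariant, so it defines a map of degree 3
\[ \psi\colon C \to B \]
onto a smooth conic $B$ over $k$.

Fix a canonical divisor $H$ on $C$, defined over $k$. The divisor $\psi_*(D_i|_C - d_i H)$ has degree 0 on a conic, so it equals $\dv(f_i)$ for a function $f_i$ defined over the field of definition of $D_i$ over $k$. Choosing one $f_i$ in each orbit and taking conjugates, we arrange that $\Gal(\overline\Q/k)$ permutes the $f_i$ as it does the $D_i$.

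If $\varphi \in \O(U)^*$ has divisor $\sum n_i D_i$, then $\sum n_i d_i = 0$, so the function
\[ \ev(\varphi) = N_{C/B}(\varphi|_C) \Big/ \prod f_i^{n_i} \]
has neither zeros nor poles on $B_{\overline\Q}$. This defines a $\Gal(\overline\Q/k)$-equivariant homomorphism $\ev\colon \O(U)^* \to \overline\Q{}^*$, which cubes constants. Applying it to \eqref{norms}, we get
\[ N_a\bigl(\ev(\varphi_1)/c\bigr) = c \ev(\theta), \qquad N_b\bigl(\ev(\varphi_2)\bigr) = \ev(\theta), \]
with $\ev(\theta) \in k^*$ and $\ev(\varphi_i) \in (Kk)^*$. This contradicts Lemma~\ref{reciprocity}.
\end{proof}

\begin{prop}
There is a $\Q$-linear exact equivalence $D^b(X) \cong D^b(Y)$.
\end{prop}
\begin{proof}
We follow \cite{adm} and \cite{aafh}. Arinkin's theorem concerns a family of integral projective curves with planar singularities in characteristic 0, with compactified Jacobian $\bar J$. On the open part of the fiber square of $\bar J$ where one of the two sheaves $M$, $M'$ is locally free, consider the line bundle with fibers
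\[ \det R\Gamma(M \otimes M') \otimes \det R\Gamma(\O) \otimes \det R\Gamma(M)^{-1} \otimes \det R\Gamma(M')^{-1}. \]
The theorem says that its direct image on the whole fiber square is coherent and induces an autoequivalence of $D^b(\bar J)$; see \cite[Thms.~A and C]{arinkin} and the remarks following them.

Since $\chi = 0$ on $Y$, scalar automorphisms act trivially on the determinant of cohomology, which therefore defines a line bundle $\lambda$ on $Y$ over $\Q$. Let $j\colon W \hookrightarrow X \times_{|h|} Y$ be the open set where one of the two sheaves is locally free on its support, and let $\mu\colon W \to Y$ be the tensor product. We claim that the functor $\Phi$ with kernel $j_*\mu^*\lambda$ is an equivalence. We may check this over $\overline\Q$.

Each point of $|h|$ has an \'etale neighborhood over which the universal curve has a section $\sigma$ in the smooth locus of the fibers. There, tensoring with $\O(\sigma)$ identifies $X$ with $Y$, and
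\[ \det R\Gamma(M \otimes M'(\sigma)) \cong \det R\Gamma(M \otimes M') \otimes M|_\sigma \otimes M'(\sigma)|_\sigma. \]
So over this neighborhood our kernel is Arinkin's, up to line bundles from the two factors. In particular it is coherent, and it induces an equivalence there.

Ext groups between complexes supported on one fiber can be computed in such a neighborhood. Hence $\Phi$ is bijective on $\Ext^*(\O_x, \O_{x'})$ for closed points $x, x'$ in the same fiber. For points in different fibers, the source and target both vanish. Skyscraper sheaves form a spanning class, so $\Phi$ is fully faithful. As $\omega_X$ and $\omega_Y$ are trivial, it is an equivalence \cite[Props.~3.17, 1.49, 7.6]{huybrechts_fm}.
\end{proof}

\begin{prop}
The spaces $X_\C$ and $Y_\C$ are not birational.
\end{prop}
\begin{proof}
Sawon's argument in Picard rank 1 \cite[Prop.~15]{sawon} needs only (A), which gives an orthogonal splitting $\Pic(S_\C) = \Z h \oplus \Lambda$. Taking orthogonal complements of the two Mukai vectors in $\Z \oplus \Pic(S_\C) \oplus \Z$, we find
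\begin{align*}
\Pic(X_\C) &\cong \Lambda \oplus \langle (-2,h,0),\, (0,0,1) \rangle, \\
\Pic(Y_\C) &\cong \Lambda \oplus \langle (1,0,0),\, (0,0,1) \rangle.
\end{align*}
The rank-2 summands have discriminants $-4$ and $-1$, so these lattices are not isometric. But birational hyperk\"ahler manifolds have Hodge isometric $H^2$ \cite[Lem.~2.6]{huybrechts_hk}.
\end{proof}

\subsection{The explicit example} \label{example}

Define polynomials in $\xi, \eta, \zeta, s$ by
\begin{align*}
\ell &= 32s + 10\xi + 2\eta + \zeta, \\
m &= 8s + 4\xi + 4\eta - 2\zeta, \\
r &= 8s(s + \xi - 3\eta) + 2\xi(\xi + \eta - \zeta) - 3\eta\zeta, \\
F &= \xi m^2 - \ell r.
\end{align*}
Put $(\xi,\eta,\zeta) = (x^2, ay^2, bz^2)$, and let $S$ be the surface
\begin{equation} \label{surface}
7s = 2\zeta - \xi - 3\eta, \qquad w^2 = ab\,F
\end{equation}
in the weighted projective space $\P(1,1,1,2,3)$ with coordinates $x,y,z,s,w$. Eliminating $s$ exhibits $S$ as a double cover of $\P^2_\Q$ branched over a sextic. The next two propositions complete the proof of Theorem~\ref{hk_thm}.

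\begin{prop}
The surface $S$ is smooth and satisfies \textup{(A)}.
\end{prop}
\begin{proof}
Let $\cS$ be the scheme defined by \eqref{surface} over $R = W(\overline\F_7)$. It is a flat complete intersection that avoids the two singular points of the ambient space, since $F = -256s^3$ when $x=y=z=0$. Its special fiber $S_0$ has a single point $o$ with $x=y=z=0$, and $S_0 \setminus o$ maps to the smooth conic
\[ Q = \{ 2bz^2 - x^2 - 3ay^2 = 0 \} \subset \P^2. \]

We first show that $S_0 \setminus o$ is smooth. On $S_0$ we have $\eta = 2\xi + 3\zeta$, so
\[ \ell = 4s, \qquad m = s + 5(\xi + 2\zeta), \qquad r = s^2 + 2s\xi + 5s\zeta + 6\xi^2 + 5\xi\zeta + 5\zeta^2, \]
and therefore
\begin{equation} \label{cubic}
F = 3s^3 + s^2\zeta + s\zeta^2 + 4\xi(\xi + 2\zeta)^2.
\end{equation}
Let $\Gamma$ be the plane cubic defined by \eqref{cubic}, and project it to $\P^1$ by $(\xi:\zeta)$. We claim that the fiber over each $\F_7$-point consists of three distinct points. For $\zeta = 0$ this is clear. For $\zeta = 1$, a repeated root $s$ of a cubic over $\F_7$ would lie in $\F_7$, but $\partial F/\partial s = 2s^2 + 2s + 1$ has the non-square discriminant $-4$. This proves the claim. Moreover $\partial F/\partial \xi = 4(\xi+2\zeta)(3\xi+2\zeta)$ vanishes only over $\F_7$-points of $\P^1$, so $\Gamma$ is smooth.

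The map $(\xi:\zeta)\colon Q \to \P^1$ is branched only over the three $\F_7$-points where $\xi\eta\zeta = 0$. So $Q$ and $\Gamma$ have disjoint branch loci, and $Q \times_{\P^1} \Gamma$ is a smooth curve. Now $S_0 \setminus o$ is a double cover of the total space of $\O_{\P^2}(2)|_Q$ branched along this curve, so it is smooth.

Near $o$ the function $w/s$ is invertible of weight 1, so we may work in the chart $w = s$. At $x=y=z=0$ the second equation of \eqref{surface} reads $s^2(1 + 256ab\,s) = 0$. Its non-zero root is simple, so \'etale locally the equation expresses $s$ as an invertible function of $x,y,z$. After dividing $x,y,z$ by $\sqrt s$ and making a linear change of variables, the first equation becomes $xy = z^2 - 7$.

It follows that $\cS$ is smooth over $R$ away from $o$, so $S$ is a smooth K3 surface. The minimal resolution of $S_0$ is also a K3 surface, because $S_0$ is a nodal complete intersection whose degrees satisfy $2+6 = 1+1+1+2+3$. The geometric Picard group of a K3 surface is unchanged by extending the algebraically closed base field, so by Lemma~\ref{extend} every $D \in \Pic(S_\C)$ is represented by a line bundle on $\cS$. We may therefore compute $D.h$ as the degree of this bundle on the curve cut out on $S_0$ by any non-zero linear form in $x,y,z$. Choose a form that defines a tangent line to $Q$. Then every component of the curve has even multiplicity, so $D.h$ is even.
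\end{proof}

\begin{prop}
The surface $S$ satisfies \textup{(B)}.
\end{prop}
\begin{proof}
Let $u$ be a variable and put $P(u) = \ell u^2 + 2xmu + r$. On $S$ we have
\begin{equation} \label{square}
\ell\,P(u) = (\ell u + xm)^2 - w^2/(ab).
\end{equation}
Write $v = u + x$, $U = u^2 - \eta$, and $V = v^2 - \zeta$. Then
\begin{equation} \label{expansion}
P(u) = 8s(s + v^2 + 3U) + 2v^2V + (u-x)^2U - 3UV,
\end{equation}
because both sides expand to
\begin{multline*}
8s(s + 4u^2 + 2ux + \xi - 3\eta) + \xi(10u^2 + 8ux + 2\xi) \\
+ \eta(2u^2 + 8ux + 2\xi) + \zeta(u^2 - 4ux - 2\xi) - 3\eta\zeta.
\end{multline*}
The first equation of \eqref{surface} can be rewritten as
\begin{equation} \label{relation}
s + v^2 + 3U = 8s + 2u(u-x) + 2V.
\end{equation}

Take $u = y\sqrt a$, so that $U = 0$. Then \eqref{expansion} becomes
\[ P(u) = 2\bigl( (2s + v^2)^2 - bz^2v^2 \bigr). \]
Together with \eqref{square}, this gives $N_a(\varphi_1) = 2\ell/x^2$ for
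\[ \varphi_1 = \frac{\ell u + xm + w/\sqrt{ab}}{x\,\bigl(2s + v^2 + zv\sqrt b\bigr)}. \]

Now take $u = z\sqrt b - x$, so that $V = 0$. By \eqref{expansion} and \eqref{relation},
\[ P(u) = \bigl(8s + u(u-x)\bigr)^2 - ay^2(u-x)^2. \]
Together with \eqref{square}, this gives $N_b(\varphi_2) = \ell/x^2$ for
\[ \varphi_2 = \frac{\ell u + xm + w/\sqrt{ab}}{x\,\bigl(8s + u(u-x) + y(u-x)\sqrt a\bigr)}. \]
The quadratic forms in the two denominators are non-zero, as their coefficients of $z^2$ and $y^2$, respectively, show. So (B) holds with $\theta = \ell/x^2$.
\end{proof}

\subsection{Discussion} \label{discussion}

The equation $P(u) = 0$ defines a quartic surface with a node at $x=y=z=0$, and $S$ is the quadratic twist by $ab$ of the double plane obtained by projecting from the node. The expression \eqref{expansion} was designed so that each of the four planes $UV = 0$ cuts the quartic in a pair of conics, and this is the source of the norm identities. The factor 7 in \eqref{surface} makes the sextic degenerate to a triple conic, and $\cS$ is the unigonal model of such a degeneration, familiar from the work of Shah \cite{shah}.

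As in \cite{aafh}, the 4-fold $Y$ violates the Hasse principle, since its smooth fibers $\Pic^1_C$ have points over every completion of $\Q$ \cite{lichtenbaum}. But the obstruction is of a different kind. The one in \cite{aafh} is a transcendental Brauer class, arising from a surface of Picard rank 1, and we do not recover these additional features of their example. Our surface has larger Picard rank, and our use of the homomorphism $\ev$ is a form of the elementary obstruction of Colliot-Th\'el\`ene and Sansuc \cite[\S2.2]{cts}.

\end{document}
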